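# A short proof of the Precup–Sommers theorem and Brosnan's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a Borel-stable subspace of the nilradical of a Borel subalgebra of $\mathfrak g$. Precup and Sommers proved that every simple perverse constituent of the direct image of the constant sheaf under $G\times^B I\to\mathfrak g$ occurs in the Springer correspondence. We give a short, case-free proof. We attach a Laurent polynomial to each constituent. Its value at $-1$ shows that it is nonzero, its derivative at $1$ shows that it is constant, and this constant is the multiplicity of the constituent in the Springer sheaf. The same argument proves Brosnan's full support conjecture without a Fourier transform.

## 1. Introduction

Let $G$ be a connected reductive group over $\mathbb C$, with Borel subgroup $B=TU$ and Weyl group $W$. Write $\mathfrak g,\mathfrak b,\mathfrak t,\mathfrak u$ for the Lie algebras of $G,B,T,U$, and put $n=\dim G/B=\dim\mathfrak u$. We write $gx$ for $\operatorname{Ad}(g)x$. For a $B$-stable linear subspace $M\subset\mathfrak g$, let
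$$X_M=G\times^BM=\{(gB,x)\in G/B\times\mathfrak g : x\in gM\}.$$
This variety is smooth of dimension $n+\dim M$, and the projection $\mu_M:X_M\to\mathfrak g$ is projective. Put
$$K_M=R\mu_{M*}\mathbb C\,[\,n+\dim M\,].$$
A *constituent* of $K_M$ is a simple perverse sheaf some shift of which is a direct summand of $K_M$.

**Theorem.** *Let $M\subset\mathfrak g$ be a $B$-stable subspace.*

*(a) If $M\subset\mathfrak u$, every constituent of $K_M$ is a direct summand of the Springer sheaf $K_{\mathfrak u}$.*

*(b) If $M\supset\mathfrak b$, every constituent of $K_M$ is a direct summand of the Grothendieck–Springer sheaf $K_{\mathfrak b}$.*

By definition, a pair $(\mathcal O,\mathcal L)$ occurs in the Springer correspondence when $IC(\overline{\mathcal O},\mathcal L)$ is a summand of $K_{\mathfrak u}$. So (a) is the main theorem of Precup and Sommers [PS, Theorem 1.1].

The simple summands of $K_{\mathfrak b}$ are the intersection complexes of the local systems on the regular semisimple locus attached to the irreducible representations of $W$ [L1]. So (b) implies that every constituent of $K_M$ has full support. This is Brosnan's conjecture, proved in [PS, Theorem 5.1].

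### Previous work

Borho and MacPherson [BM] proved (a) for nilradicals of parabolic subalgebras. Bălibanu and Crooks [BC] proved the full support statement in type $A$, and K. Xue [X] treated type $G_2$. Vilonen and T. Xue [VX] gave a short proof of a weaker support statement, over the regular locus, by a case-by-case use of the generalized Springer correspondence.

To my knowledge, the only previous proof of the general theorem is that of [PS], which is also the one cited in the recent paper [BHL]. It has four steps.

1. Each fibre of $\mu_M$ is cut into vector bundles over auxiliary varieties attached to an $\mathfrak{sl}_2$-triple, extending De Concini, Lusztig and Procesi [DLP].
2. The auxiliary varieties have no odd cohomology. This is [DLP, Theorem 3.9], which is proved case by case.
3. Every auxiliary variety already appears in the decomposition of the Springer fibre.
4. Only characters from the Springer correspondence occur in the action of the component group on the total cohomology of a Springer fibre. This is taken from the computation of Green functions [Sh, BS], or from the theory of character sheaves [L3, §24].

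Part (b) is then deduced by Fourier transform.

### What is new

The contribution of this note is the proof, which uses none of these four steps. It does not study nilpotent orbits, component groups or the fibres of $\mu_M$. Nor does it use the Springer action of $W$, the Fourier transform or equivariant cohomology. Beyond general facts about perverse sheaves, its only input is the Bruhat decomposition. It proves (a) and (b) together, and it works in every characteristic (§5).

## 2. Standard facts

All Hom spaces are taken in the ordinary bounded constructible derived category. Besides base change, adjunction and Verdier duality, we use three facts.

**(F1) Decomposition and relative hard Lefschetz** [BBD, 6.2.5 and 6.2.10]. Since $X_M$ is smooth and $\mu_M$ is projective, there is a finite decomposition
$$K_M\cong\bigoplus_{L,j}L[j]^{\oplus m_{L,j}},\qquad m_{L,j}=m_{L,-j},$$
where $L$ runs over the constituents. Thus $m_L(t)=\sum_jm_{L,j}t^j$ satisfies $m_L(1)>0$ and $m_L'(1)=0$.

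**(F2) Equivariance.** Let $\Gamma=G\times\mathbb C^\times$ act on $\mathfrak g$ by conjugation and scaling. Let $a,p:\Gamma\times\mathfrak g\to\mathfrak g$ be the action and the projection. Then $a^*L\cong p^*L$ for every constituent $L$ of $K_M$.

Indeed, $a^*K_M\cong p^*K_M$ by base change. The maps $a$ and $p$ are smooth with connected fibres, so their shifted pullbacks preserve simple perverse sheaves [BBD, §4.2.6]. Hence $a^*L\cong p^*L'$ for some constituent $L'$. Restricting to $\{1\}\times\mathfrak g$ gives $L'\cong L$.

**(F3) The complexes $K_{\mathfrak u}$ and $K_{\mathfrak b}$ are perverse.** Indeed, let $S$ be $\mathfrak u$ or $\mathfrak b$. For each $w\in W$, the part of $X_S\times_{\mathfrak g}X_S$ over the $G$-orbit of $(B,wB)$ has dimension $n+\ell(w)+\dim(S\cap wS)=\dim X_S$. So $\mu_S$ is semismall.

## 3. Three lemmas

In this section $J$ and $M$ are arbitrary $B$-stable subspaces of $\mathfrak g$, and $L$ is a constituent of $K_M$. For a constructible complex $F$ on $\mathfrak g$, define
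$$P_J(F;t)=\sum_{k\in\mathbb Z}\dim H_c^{\dim J-n-k}(J,F|_J)\;t^k\ \in\ \mathbb N[t,t^{-1}].$$
This is additive on direct sums, and $P_J(F[j];t)=t^jP_J(F;t)$. So (F1) gives
$$P_J(K_M;t)=\sum_L m_L(t)\,P_J(L;t).\tag{1}$$

The lemmas are routine. The first uses the familiar Bruhat paving of Steinberg-type varieties (compare [CG], and [An] for arbitrary $B$-stable subspaces). The second is a form of the adjunction between induction and restriction (compare [L2, §4]).

**Lemma 1.** *We have $P_J(K_M;t)=\sum_{w\in W}t^{e_{J,M}(w)}$, where*
$$e_{J,M}(w)=\dim J+\dim M-2\ell(w)-2\dim(J\cap wM).$$

*Proof.* By base change, the coefficient of $t^k$ is $\dim H_c^{\dim J+\dim M-k}(Y)$, where
$$Y=\mu_M^{-1}(J)=\{(gB,x):x\in J\cap gM\}.$$
Let $U^-$ be the opposite unipotent group, and put $U_w=U\cap wU^-w^{-1}\cong\mathbb A^{\ell(w)}$. Since $J$ is $B$-stable, the map $(u,x)\mapsto(uwB,ux)$ identifies $U_w\times(J\cap wM)$ with the part of $Y$ over the Schubert cell $BwB/B$. So $Y$ is paved by affine spaces of dimensions $\ell(w)+\dim(J\cap wM)$. Each contributes one basis element to $H_c^*(Y)$, in degree twice its dimension. ∎

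**Lemma 2.** *The Laurent polynomials $P_J(L;t)$ and $\sum_k\dim\operatorname{Hom}(L,K_J[k])\,t^k$ are both zero, or have the same lowest-order term.*

*Proof.* Put $d=\dim X_J=n+\dim J$. Since $X_J$ is smooth, adjunction and Verdier duality give
$$\operatorname{Hom}(L,K_J[k])\cong\operatorname{Hom}(\mu_J^*L,\mathbb C[d+k])\cong H_c^{d-k}(X_J,\mu_J^*L)^*.\tag{2}$$

Let $\pi:X_J\to G/B$ be the projection. After base change along $G\to G/B$, the variety $X_J$ becomes $G\times J$, and $\mu_J$ becomes the action map. By (F2), the pullback of $R^b\pi_!\mu_J^*L$ to $G$ is therefore constant with fibre $H_c^b(J,L)$. The map $G\to G/B$ has local sections and $G/B$ is simply connected, so $R^b\pi_!\mu_J^*L$ is itself constant. The Leray spectral sequence thus reads
$$E_2^{i,b}=H^i(G/B)\otimes H_c^b(J,L)\ \Longrightarrow\ H_c^{i+b}(X_J,\mu_J^*L).$$

If $P_J(L;t)=0$, the abutment vanishes. Otherwise, let $ct^k$ be the lowest-order term of $P_J(L;t)$. Then $b=\dim J-n-k$ is the top nonzero degree of $H_c^*(J,L)$. The corner term $E_2^{2n,b}$ has dimension $c$, and no nonzero differential enters or leaves it. So the top nonzero degree of the abutment is $2n+b=d-k$, and its dimension there is $c$. In both cases the lemma follows from (2). ∎

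**Lemma 3.** *We have $P_J(L;-1)=(-1)^{\dim J-n}\chi(L_0)$, where $\chi(L_0)$ is the Euler characteristic of the stalk of $L$ at $0$. In particular, $|P_J(L;-1)|$ does not depend on $J$.*

*Proof.* By additivity of the compactly supported Euler characteristic, it suffices to show that $\chi_c(J\smallsetminus\{0\},L)=0$. Choose linear coordinates on $J$, and partition $J\smallsetminus\{0\}$ by the position of the first nonzero coordinate. Each piece is a product $\mathbb C^\times\times\mathbb A^i$, with scaling acting on the first factor only. By (F2), the restriction of $L$ to this piece is pulled back from $\mathbb A^i$. Its Euler characteristic vanishes by the Künneth formula, since $\chi_c(\mathbb C^\times)=0$. ∎

## 4. Proof of the theorem

Put $S=\mathfrak u$ in case (a) and $S=\mathfrak b$ in case (b). We prove three assertions about every constituent $L$ of $K_M$.

**Step 1: $P_S(L;t)$ is nonzero.**

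Some shift $L[j]$ is a summand of $K_M$, so $\operatorname{Hom}(L,K_M[-j])\neq0$. Lemma 2 with $J=M$ gives $P_M(L;t)\ne0$.

The coefficients of $t^jP_M(L;t)$ are nonnegative and bounded by those of $P_M(K_M;t)$. By Lemma 1, the latter has only even exponents. Hence all exponents of $P_M(L;t)$ have the same parity, and $P_M(L;-1)\neq0$. By Lemma 3, $P_S(L;-1)\ne0$.

**Step 2: $P_S(L;t)$ has no negative exponents.**

Both $L$ and $K_S$ are perverse, so $\operatorname{Hom}(L,K_S[k])=0$ for $k<0$. Apply Lemma 2 with $J=S$.

**Step 3: $P_S(L;t)$ is constant.**

Write $e=e_{S,M}$, and let $w_0$ be the longest element of $W$. Put $r=0$ in case (a) and $r=\dim\mathfrak t$ in case (b), so that $\dim S=n+r$.

The space $wM$ is a sum of root spaces, together with $\mathfrak t$ in case (b). Each root space lies in exactly one of $S$ and $w_0S$, and in case (b) $\mathfrak t$ lies in both. Therefore
$$\dim(S\cap wM)+\dim(S\cap w_0wM)=\dim(S\cap wM)+\dim(w_0S\cap wM)=\dim M+r.$$
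Since $\ell(w)+\ell(w_0w)=n$, we obtain
$$e(w)+e(w_0w)=2(n+r)+2\dim M-2n-2(\dim M+r)=0.$$

Now take $J=S$ in (1) and differentiate at $t=1$. Using Lemma 1 and $m_L'(1)=0$, we get
$$0=\sum_{w\in W}e(w)=\sum_L m_L(1)\,P_S'(L;1).$$
Each $m_L(1)$ is positive. By Step 2, each $P_S(L;t)$ lies in $\mathbb N[t]$, so $P_S'(L;1)\ge0$, with equality only if $P_S(L;t)$ is constant. Hence every $P_S(L;t)$ is constant.

**Conclusion.** By Steps 1 and 3, $P_S(L;t)$ is a positive integer $c_L$. By Lemma 2,
$$\dim\operatorname{Hom}(L,K_S)=c_L>0.$$
The sheaf $L$ is simple, and $K_S$ is a semisimple perverse sheaf by (F1) and (F3). So $L$ is a direct summand of $K_S$, with multiplicity $c_L$. ∎

## 5. Complements

**Multiplicities.** Lemma 3 shows that $c_L=|\chi(L_0)|$, and (1) becomes
$$\sum_L c_L\,m_L(t)=\sum_{w\in W}t^{e(w)}.$$
Since $c_L\ge1$, we have $m_{L,j}\le\#\{w:e(w)=j\}$. This gives a quantitative form of the theorem:
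$$K_M\ \text{ is a direct summand of }\ \bigoplus_{w\in W}K_S[e(w)].\tag{3}$$

**Fibres.** In [PS] the theorem is deduced from the cohomology of the fibres. We can now argue in the other direction. For nilpotent $x\in\mathfrak g$, let $\mathcal B_x^M=\mu_M^{-1}(x)$ and $A(x)=Z_G(x)/Z_G(x)^\circ$. Let $\mathcal B_x=\mathcal B_x^{\mathfrak u}=\mathcal B_x^{\mathfrak b}$ be the Springer fibre.

**Corollary.** *Let $M$ and $S$ be as in §4, and put $s(w)=\dim S-\ell(w)-\dim(S\cap wM)$. For every nilpotent $x$ and every $i$, the $A(x)$-module $H^i(\mathcal B_x^M)$ is a direct summand of $\bigoplus_{w\in W}H^{i+2s(w)}(\mathcal B_x)$.*

*Proof.* Shifting (3) shows that $R\mu_{M*}\mathbb C$ is a summand of $\bigoplus_wR\mu_{S*}\mathbb C[2s(w)]$. Take the $i$-th cohomology sheaves and restrict them to the orbit $Gx$. The monodromy of the resulting local systems is the action of $A(x)$, pulled back along the surjection $\pi_1(Gx,x)\to A(x)$. ∎

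Two known properties of Springer fibres therefore pass to all the varieties $\mathcal B_x^M$. They have no odd cohomology (by [DLP]), and only characters of $A(x)$ from the Springer correspondence occur in their cohomology (by [Sh, BS, L3]). This recovers the corresponding statements of [PS]. These results on Springer fibres are used only in this paragraph.

**Positive characteristic.** The theorem and (3) hold for a connected reductive group over any algebraically closed field, with $\overline{\mathbb Q}_\ell$ coefficients and $\ell$ invertible in the field. Replace $\mathbb C^\times$ by $\mathbb G_m$ and ignore Tate twists. In positive characteristic the maps $\mu_M$ in the theorem are defined over a finite field, because $M$ is a sum of weight spaces. So (F1) follows from [BBD, 5.3.8, 5.4.5 and 5.4.10]. The rest of the proof is unchanged, and the characteristic need not be good for $G$.
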